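\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{stmaryrd}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\MM}{\mathcal{M}(\R_{\ge 0})}
\newcommand{\PP}{\mathcal{P}_d(\R_{\ge 0})}
\newcommand{\weak}{\xrightarrow{w}}
\newcommand{\meas}[1]{\mu\llbracket #1\rrbracket}
\newcommand{\e}{\mathsf{e}}
\newcommand{\te}{\widetilde{\mathsf{e}}}

\title{A short proof of the convergence of the finite $S$-transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
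Arizmendi, Fujie, Perales and Ueda proved that the root distributions of polynomials with nonnegative roots converge to a probability measure $\mu\neq\delta_0$ exactly when the ratios of their consecutive normalized coefficients converge to Voiculescu's $S$-transform of $\mu$. We give a short, self-contained proof of the full theorem, in which $\mu$ may have an atom at the origin and unbounded support.

Both implications are read off from one inequality that holds in every degree. It is a form of Darroch's rule for the mode of a sum of independent Bernoulli variables, and we prove it in a few lines by deleting one root at a time.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This note concerns the ratios of consecutive coefficients of a polynomial with nonnegative roots. Let $\PP$ be the set of monic polynomials of degree $d$ with all roots in $\R_{\ge0}$, and write $p\in\PP$ as
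\[
p(z)=\prod_{i=1}^d(z-\lambda_i)=\sum_{k=0}^d(-1)^k\binom dk\,\te_k(p)\,z^{d-k}.
\]
The normalized coefficients $\te_k(p)$ are natural coordinates in finite free probability, because the finite free multiplicative convolution multiplies them: $\te_k(p\boxtimes_d q)=\te_k(p)\,\te_k(q)$. This operation goes back to Szeg\H{o} \cite{Sze22}. It was given a random matrix interpretation by Marcus, Spielman and Srivastava \cite{MSS22}, and in large degree it approximates the free multiplicative convolution $\boxtimes$ \cite{AGP23}. One is thus led to ask how the limit of the empirical root distributions $\meas{p}:=\frac1d\sum_{i}\delta_{\lambda_i}$ can be recognized from the coefficients.

\subsection{The \texorpdfstring{$S$}{S}-transform and its finite version}

Let $\MM$ be the set of probability measures on $\R_{\ge0}$. Following \cite{Voi87,BV93}, for $\mu\in\MM\setminus\{\delta_0\}$ put
\begin{equation}\label{eq:defS}
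\Psi_\mu(z):=\int\frac{\lambda z}{1-\lambda z}\,\mu(d\lambda),
\qquad
S_\mu(w):=\frac{1+w}{w}\,\Psi_\mu^{-1}(w),
\end{equation}
where $z<0$ and $\mu(\{0\})-1<w<0$. Arizmendi, Fujie, Perales and Ueda \cite{AFPU26} introduced the \emph{finite $S$-transform} of $p\in\PP$,
\[
S_p^{(d)}\left(-\frac kd\right):=\frac{\te_{k-1}(p)}{\te_k(p)},
\]
which is defined for those $k\in\{1,\dots,d\}$ with $\te_k(p)>0$. Their main result answers the question above.

\begin{theorem}[{\cite[Theorem 1.1]{AFPU26}}]\label{thm:main}
Let $\mu\in\MM\setminus\{\delta_0\}$, and let $p_d\in\PP$ for each $d\in\N$. These two conditions are equivalent.
\begin{enumerate}
\item $\meas{p_d}\weak\mu$ as $d\to\infty$.
\item Whenever $0<t<1-\mu(\{0\})$ and $k_d\in\{1,\dots,d\}$ satisfy $k_d/d\to t$,
\[
\lim_{d\to\infty}S_{p_d}^{(d)}\left(-\frac{k_d}{d}\right)=S_\mu(-t).
\]
\end{enumerate}
\end{theorem}

It is part of condition (2) that the terms of the sequence are defined for all large $d$. Our purpose is to give an elementary proof of this theorem.

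\subsection{Overview of the proof}

Put $\psi_\mu(x):=-\Psi_\mu(-x)$ for $x>0$. This is an increasing function, and weak convergence of measures amounts to pointwise convergence of the functions $\psi$. Let $\e_k=\binom dk\te_k(p)$ be the elementary symmetric polynomials in the roots of $p$. Up to explicit factors, $S_\mu(-t)$ is $\psi_\mu^{-1}(t)$ and $S_p^{(d)}(-k/d)$ is $\e_{k-1}/\e_k$. The two are linked by the inequality
\begin{equation}\label{eq:intro}
\frac{k-1}{d}\ \le\ \psi_{\meas{p}}\left(\frac{\e_{k-1}}{\e_k}\right)\ \le\ \frac kd .
\end{equation}
It says that the ratios of coefficients invert $\psi_{\meas p}$ up to an error of $1/d$, wherever the roots lie in $\R_{\ge0}$. Theorem \ref{thm:main} then reduces to the fact that increasing functions converge together with their inverses.

\subsection{Relation to earlier work}\label{ssec:earlier}

The proof in \cite{AFPU26} goes through finite free cumulants, repeated differentiation and fractional free convolution powers. To reach measures whose support contains $0$ or is unbounded, it also uses a partial order on polynomials, the asymptotics of extreme zeros of Jacobi polynomials, and truncation.

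A second approach uses the exponential profile of the coefficients, that is, the limit of $\frac1d\log\e_k$ as $k/d\to t$. With it, Van Assche, Fano and Ortolani \cite{VFO87} obtained the implication (1)$\Rightarrow$(2), in other notation, for measures without an atom at $0$; see also \cite{LS08}. Van Assche \cite{VA26} recently outlined this argument and its connection with the $S$-transform. One shows that the profile exists and is concave, identifies it by Legendre duality with the logarithmic potential, and differentiates. Jalowy, Kabluchko and Marynych \cite{JKM25} established the correspondence between profiles and root distributions in both directions, even allowing mass to escape to infinity, by exponential tilting and large deviation estimates for Bernoulli sums. The relation between the ratios and $\psi_\mu^{-1}$ is already present in these works.

The proof below works with the ratios themselves, so no profile has to be constructed, identified or differentiated. It uses no probabilistic limit theorem and no result from free probability, and it needs no separate treatment of atoms or of unbounded supports.

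Inequality \eqref{eq:intro} is not new. In independent trials with success probabilities $x\lambda_i/(1+x\lambda_i)$, the number of successes has mean $d\,\psi_{\meas p}(x)$ and equals $j$ with probability proportional to $\e_jx^j$. For $x=\e_{k-1}/\e_k$, both $k-1$ and $k$ are modes. So \eqref{eq:intro} is a form of the rule of Darroch \cite{Dar64} and Samuels \cite{Sam65} that a mode lies within $1$ of the mean. Pitman \cite{Pit97} observed that this rule bounds ratios of consecutive coefficients, and the form \eqref{eq:intro} appears in Gnedin's discussion of the rule \cite[Section 3]{Gne24}. We prove the inequality in full. The method, which is to leave out one trial and use log-concavity, is also familiar in that subject; see \cite{Sam65,Gne24,Uni26}. Our contribution is the observation that all of Theorem \ref{thm:main} follows directly from \eqref{eq:intro}, which to our knowledge has not been pointed out before.

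\subsection{Organization of the paper}

Section \ref{sec:prelim} fixes notation and records two standard lemmas with their proofs. Inequality \eqref{eq:intro} is proved in Section \ref{sec:bounds} and Theorem \ref{thm:main} in Section \ref{sec:proof}. Section \ref{sec:applications} contains two by-products that are not needed for the theorem.

\section{Preliminaries}\label{sec:prelim}

\subsection{Measures}

For $x>0$, $\lambda\ge0$ and $\mu\in\MM$, let
\[
f_x(\lambda):=\frac{x\lambda}{1+x\lambda},
\qquad\text{so that}\qquad
\psi_\mu(x)=\int f_x\,d\mu .
\]
For $x,y>0$ we have
\begin{equation}\label{eq:lip}
|f_x(\lambda)-f_y(\lambda)|=\frac{\lambda\,|x-y|}{(1+x\lambda)(1+y\lambda)}\le\frac{|x-y|}{x}.
\end{equation}
Moreover $f_x(0)=0$, while for $\lambda>0$ the value $f_x(\lambda)$ increases strictly from $0$ to $1$ as $x$ runs over $(0,\infty)$. Hence, if $\mu\ne\delta_0$, then $\psi_\mu$ is a continuous increasing bijection from $(0,\infty)$ onto $(0,1-\mu(\{0\}))$, and \eqref{eq:defS} reads
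\begin{equation}\label{eq:S}
S_\mu(-t)=\frac{1-t}{t}\,\psi_\mu^{-1}(t)\qquad\text{for }0<t<1-\mu(\{0\}).
\end{equation}

\subsection{Polynomials}

We write $\e_j$ for the $j$-th elementary symmetric polynomial. Thus $\e_0=1$, and $\e_j=0$ if $j$ is negative or exceeds the number of variables. For $p\in\PP$, let $\e_j(p)$ be its value at the roots of $p$, and abbreviate $\psi_p:=\psi_{\meas p}$.

For $1\le k\le d$, we have $\e_k(p)>0$ exactly when $p$ has at least $k$ nonzero roots. In that case $\e_{k-1}(p)>0$ too, and
\begin{equation}\label{eq:Sd}
S_p^{(d)}\left(-\frac kd\right)=\frac{d-k+1}{k}\,\rho_k(p),
\qquad\text{where}\quad
\rho_k(p):=\frac{\e_{k-1}(p)}{\e_k(p)} .
\end{equation}
We need only the following weak form of Newton's inequalities.

\begin{lemma}\label{lem:newton}
For nonnegative variables and every $j\ge0$, one has $\e_{j-1}\e_{j+1}\le\e_j^2$.
\end{lemma}

\begin{proof}
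A monomial of $\e_{j-1}\e_{j+1}$ contains $2m$ variables to the first power and $j-m$ variables squared, for some $m\ge1$. Its coefficient is $\binom{2m}{m-1}$ in $\e_{j-1}\e_{j+1}$ and $\binom{2m}{m}$ in $\e_j^2$.
\end{proof}

\subsection{Weak convergence}

The next lemma is the usual continuity theorem for Stieltjes transforms, written in terms of $\psi$.

\begin{lemma}\label{lem:weak}
Let $\mu_n,\mu\in\MM$. Then $\mu_n\weak\mu$ if and only if $\psi_{\mu_n}(x)\to\psi_\mu(x)$ for all $x>0$.
\end{lemma}

\begin{proof}
Necessity holds because $f_x$ is bounded and continuous. For sufficiency, set $f_x(\infty)=1$ and let $W$ be the closed linear span in $C([0,\infty])$ of the constant $1$ and the functions $f_x$. The hypothesis gives $\int g\,d\mu_n\to\int g\,d\mu$ for all $g\in W$. For $x\ne y$,
\[
f_xf_y=\frac{yf_x-xf_y}{y-x}\in W,
\]
and letting $y\to x$ gives $f_x^2\in W$ by \eqref{eq:lip}. So $W$ is an algebra, and it separates points because $f_1$ is injective. By the Stone--Weierstrass theorem, $W=C([0,\infty])$. In particular $\mu_n\to\mu$ vaguely on $\R_{\ge0}$, and hence weakly, since all these measures have mass $1$.
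\end{proof}

\section{Bounds on ratios of consecutive coefficients}\label{sec:bounds}

In this section we prove \eqref{eq:intro}. The idea is to place each term of $d\,\psi_p(\rho_k(p))$ between two quantities whose sums over the roots are exactly $k-1$ and $k$.

\begin{proposition}\label{prop:key}
Let $p\in\PP$ and $1\le k\le d$, with $\e_k(p)>0$. Then
\[
\frac{k-1}{d}\le\psi_p\bigl(\rho_k(p)\bigr)\le\frac kd .
\]
\end{proposition}

\begin{proof}
Write $\e_j=\e_j(p)$ and $\rho=\rho_k(p)$. Let $a_i,b_i,c_i$ be the elementary symmetric polynomials of degrees $k-2,k-1,k$ in the $d-1$ roots that remain when $\lambda_i$ is deleted. Then
\[
\e_{k-1}=b_i+\lambda_ia_i,\qquad \e_k=c_i+\lambda_ib_i .
\]
Set
\[
u_i:=\frac{\lambda_ia_i}{\e_{k-1}},\qquad v_i:=\frac{\lambda_ib_i}{\e_k}.
\]
Lemma \ref{lem:newton} gives $b_i\e_{k-1}-a_i\e_k=b_i^2-a_ic_i\ge0$, so $u_i\le v_i$. Next,
\[
f_\rho(\lambda_i)
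=\frac{\lambda_i\e_{k-1}}{\lambda_i\e_{k-1}+\e_k}
=\frac{\lambda_i^2a_i+\lambda_ib_i}{\lambda_i\e_{k-1}+\e_k}
=\frac{\lambda_i\e_{k-1}\,u_i+\e_k\,v_i}{\lambda_i\e_{k-1}+\e_k}
\]
is a weighted average of $u_i$ and $v_i$. Therefore
\begin{equation}\label{eq:termwise}
u_i\le f_\rho(\lambda_i)\le v_i .
\end{equation}
Finally, $\lambda_ib_i$ is the sum of the terms of $\e_k$ that involve the index $i$, and each term involves $k$ indices. Hence $\sum_iv_i=k$, and in the same way $\sum_iu_i=k-1$. Summing \eqref{eq:termwise} over $i$ and dividing by $d$ completes the proof.
\end{proof}

\section{Convergence of the finite \texorpdfstring{$S$}{S}-transform}\label{sec:proof}

We now prove Theorem \ref{thm:main}. Write $\psi_d:=\psi_{p_d}$. If $k_d/d\to t\in(0,1)$, then $(d-k_d+1)/k_d\to(1-t)/t$. So by Lemma \ref{lem:weak} and formulas \eqref{eq:S} and \eqref{eq:Sd}, conditions (1) and (2) are respectively equivalent to the following.
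\begin{enumerate}
\item[($1'$)] $\psi_d(x)\to\psi_\mu(x)$ for all $x>0$.
\item[($2'$)] Whenever $k_d/d\to t\in(0,1-\mu(\{0\}))$, the ratio $\rho_{k_d}(p_d)$ is defined for large $d$ and tends to $\psi_\mu^{-1}(t)$.
\end{enumerate}

\subsection{The direct implication}

\begin{proof}[Proof that $(1')$ implies $(2')$]
Choose any $x,y$ with $0<x<\psi_\mu^{-1}(t)<y$. Then $\psi_\mu(x)<t<\psi_\mu(y)$, so for all large $d$,
\[
\psi_d(x)<\frac{k_d-1}{d}<\frac{k_d}{d}<\psi_d(y).
\]
Since $d\,\psi_d(y)$ is at most the number of nonzero roots of $p_d$, the last inequality shows that $\rho_{k_d}(p_d)$ is defined. Proposition \ref{prop:key} now gives
\[
\psi_d(x)<\psi_d\bigl(\rho_{k_d}(p_d)\bigr)<\psi_d(y),
\]
and hence $x<\rho_{k_d}(p_d)<y$, because $\psi_d$ is increasing. As $x$ and $y$ can be taken arbitrarily close to $\psi_\mu^{-1}(t)$, this proves ($2'$).
\end{proof}

\subsection{The converse}

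\begin{proof}[Proof that $(2')$ implies $(1')$]
Fix $x>0$, and put $t:=\psi_\mu(x)\in(0,1-\mu(\{0\}))$ and $k_d:=\lceil td\rceil$. By ($2'$), $\rho_{k_d}(p_d)\to x$. The interval $[\frac{k_d-1}{d},\frac{k_d}{d}]$ contains $t$, and by Proposition \ref{prop:key} it also contains $\psi_d(\rho_{k_d}(p_d))$. Together with \eqref{eq:lip}, this gives
\begin{equation}\label{eq:converse}
|\psi_d(x)-t|\le\frac{|x-\rho_{k_d}(p_d)|}{x}+\frac1d\longrightarrow0 ,
\end{equation}
which is ($1'$).
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\begin{remark}
The same proof applies to polynomials of any degrees $d_j\to\infty$, which is the setting of \cite[Section 7]{AFPU26}.
\end{remark}

\section{Applications}\label{sec:applications}

We close with two further consequences of Proposition \ref{prop:key}.

\subsection{A comparison in fixed degree}

The finite $S$-transform of a single polynomial can be bounded on both sides by the $S$-transform of its own root distribution.

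\begin{corollary}
Let $p\in\PP$ have $n$ nonzero roots. For $2\le k\le n-1$,
\[
\frac{k-1}{k}\,S_{\meas p}\left(-\frac{k-1}{d}\right)
\le S_p^{(d)}\left(-\frac kd\right)
\le\frac{d-k+1}{d-k}\,S_{\meas p}\left(-\frac kd\right).
\]
\end{corollary}

\begin{proof}
Both $(k-1)/d$ and $k/d$ lie in the range $(0,n/d)$ of $\psi_p$. Apply $\psi_p^{-1}$ to the inequalities of Proposition \ref{prop:key}, multiply by $(d-k+1)/k$, and use \eqref{eq:S} and \eqref{eq:Sd}.
\end{proof}

\subsection{When the limit is not known in advance}

In \cite[Section 7.4]{AFPU26} the converse is proved in a stronger form, in which the existence of $\mu$ is part of the conclusion. This form also follows from \eqref{eq:converse}.

\begin{corollary}
Let $p_d\in\PP$ for each $d\in\N$, and let $0<\tau\le1$. Suppose that, for each $t\in(0,\tau)$, the numbers $S_{p_d}^{(d)}(-\lceil td\rceil/d)$ converge to a limit $s(t)\in(0,\infty)$. Then $\meas{p_d}$ converges weakly to some $\mu\in\MM$ with $\mu(\{0\})\le1-\tau$, and $S_\mu(-t)=s(t)$ for $0<t<\tau$.
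\end{corollary}

\begin{proof}
Put $x_t:=t\,s(t)/(1-t)$. By \eqref{eq:Sd}, $\rho_{\lceil td\rceil}(p_d)\to x_t$, so the estimate \eqref{eq:converse} gives $\psi_{p_d}(x_t)\to t$. Since $f_{x_t}\ge\frac12$ on $[1/x_t,\infty)$,
\[
\limsup_{d\to\infty}\meas{p_d}\bigl([1/x_t,\infty)\bigr)\le2t .
\]
As $t$ can be arbitrarily small, the sequence $(\meas{p_d})$ is tight.

Every subsequential limit $\mu$ satisfies $\psi_\mu(x_t)=t$ for $0<t<\tau$. Hence $\mu(\{0\})\le1-\tau$ and $x_t=\psi_\mu^{-1}(t)$, that is, $S_\mu(-t)=s(t)$. In particular the points $x_t$ fill an open interval, on which $\psi_\mu$ does not depend on the subsequence. Since $\psi_\mu$ is real analytic on $(0,\infty)$, all subsequential limits have the same function $\psi$. By Lemma \ref{lem:weak} they coincide.
\end{proof}

\end{document}
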